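# Optimal Partition Trees in Deterministic $O(n\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ points in $\mathbb R^d$, we construct a partition tree deterministically in $O(n\log n)$ time. The tree has constant degree, nested and disjoint simplicial cells, and crossing number $O(r^{1-1/d})$ at every scale $r$. This completes Wang's partial derandomization of Chan's partition tree, and removes the additive polylogarithmic term from both of their crossing bounds. We also obtain a deterministic linear-space structure for simplex range counting with query time $n^{1-1/d}(\log\log n)^{O(1)}/\log n$ and preprocessing time $n\log^{O(1)}n$.

## 1. Introduction

Fix $d\ge2$ and put $\alpha=1-1/d$. Let $P$ be a set of $n$ points in $\mathbb R^d$, not necessarily in general position. We use the real RAM with $O(\log n)$-bit indices and pointers.

A *simplex* is a bounded, relatively open simplex of any dimension from $0$ to $d$. A hyperplane $\{f=0\}$ *crosses* a simplex if the affine function $f$ takes both positive and negative values on it. By relative openness, this happens exactly when the sign of $f$ is not constant on the simplex. Halfspaces are closed. A *simplex query* is an intersection of $d+1$ halfspaces.

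### Previous results

Matoušek gave two deterministic linear-space structures for simplex range searching. One has $O(n\log n)$ preprocessing time and $O(n^\alpha\log^{O(1)}n)$ query time [10]. The other has $O(n^{1+\varepsilon})$ preprocessing time and $O(n^\alpha)$ query time [11].

Chan [3] introduced a randomized partition tree with constant degree and disjoint cells. A level with $O(r)$ cells has crossing number $O(r^\alpha+\log^{O(1)}n)$. A version of his tree is built in $O(n\log n)$ expected time and answers queries in $O(n^\alpha)$ time with high probability.

Wang [16, Theorem 1] obtained the same crossing bound deterministically, but with polylogarithmic degree and construction time $n^{d^2+O(1)}$. He derived a linear-space counting structure with $O(n^{1+\varepsilon})$ preprocessing time and $O(n^\alpha/\log^\delta n)$ query time, for a small $\delta>0$. The size of his lookup tables limits $\delta$ to at most $(d-1)/d^2\le1/4$. Earlier, Chan and Zheng [4] had used bit packing to save small polylogarithmic factors in related randomized structures, and had mentioned this possibility for simplex counting.

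### New results

**Theorem 1.** In deterministic $O(n\log n)$ time one can construct a rooted tree in which each node $v$ has a simplex $\Delta_v$, called its cell, with the following properties. Write $n_v=|P\cap\Delta_v|$.

1. The root cell contains $P$. Each leaf cell contains exactly one point of $P$.
2. An internal node $v$ has $O(1)$ children. Their cells are pairwise disjoint, lie in $\Delta_v$, and cover $P\cap\Delta_v$. Each contains at most $n_v/2$ points.
3. For every $r\ge1$, there are $O(r)$ nodes with $n_v>n/r$, and every hyperplane crosses the cells of $O(r^\alpha)$ of them.

For $1\le r\le n$, let $\Pi(r)$ consist of the highest nodes with at most $n/r$ points. It has $O(r)$ disjoint cells and crossing number $O(r^\alpha)$. The partitions $\Pi(1),\Pi(2),\Pi(4),\dots$ are nested, and each cell splits into $O(1)$ cells at the next step. Thus Theorem 1 improves the degree, the crossing bound and the construction time of Wang's theorem.

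| | Degree | Crossing number | Construction |
|---|---|---|---|
| Chan [3] | $O(1)$ | $O(r^\alpha+\log^{O(1)}n)$ | randomized |
| Wang [16] | $\log^{O(1)}n$ | $O(r^\alpha+\log^{O(1)}n)$ | deterministic, $n^{d^2+O(1)}$ |
| Theorem 1 | $O(1)$ | $O(r^\alpha)$ | deterministic, $O(n\log n)$ |

The order $r^\alpha$ is optimal even for a single partition [10]. The time is optimal in the algebraic computation tree model, since the tree sorts collinear points.

**Corollary 2.** After deterministic $O(n\log n)$ preprocessing, semigroup simplex queries can be answered in $O(n^\alpha)$ time with $O(n)$ space. A spanning tree of $P$ with crossing number $O(n^\alpha)$ can also be computed in deterministic $O(n\log n)$ time.

*Proof.* Store the semigroup sum at each node, and let a query descend only from cells crossed by its bounding hyperplanes. For the spanning tree, join representative points of the children of each internal node $v$ by $O(1)$ edges. These edges lie in $\Delta_v$. Both bounds follow from property 3 with $r=n$. ∎

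For counting, we save almost a full logarithmic factor in every dimension.

**Theorem 3.** There is a deterministic $O(n)$-space structure, built in $n\log^{O(1)}n$ time, that answers simplex counting queries in time
$$O\!\left(n^\alpha\,\frac{(\log\log n)^{d+3}}{\log n}\right).$$
For halfspace queries, the exponent $d+3$ can be replaced by $2$. Alternatively, $O(n\log n)$ preprocessing suffices for query time $O(n^\alpha/\log^{\Omega(1)}n)$. In each case, the $k$ points in the range can be reported in $O(k)$ additional time.

### Approach

Chan and Wang coordinate the cells of a level by reweighting a global set of hyperplanes. We replace this step by a greedy covering procedure.

Each cell is represented by a constant-size sample of its points. We show that a cell can be split cheaply for all halfspaces whose traces on the sample form a "thin" family (Section 3). Greedy covering assigns thin families to $t$ cells so that each halfspace is cheap in all but $O(t^\alpha)$ of them (Section 4). As in Chan's analysis, this exponent comes from counting arrangement vertices in disjoint cells. The greedy procedure needs only approximate counts, which we compute deterministically using the part of the tree already built (Section 5).

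## 2. Tools

The *trace* of a halfspace $H$ on a finite set $A$ is $H\cap A$. A small outward translation of $H$ preserves its trace on $P$ and leaves no point of $P$ on its boundary. In particular, a single hyperplane crosses all simplices that contain points of $P$ both inside and outside $H$.

We use the Sauer–Shelah lemma and the following results.

**(T1) Nets [9].** In a finite weighted range space of bounded VC-dimension, for each $r\ge2$, some set of at most $r$ elements meets every range holding more than a $C(\log r)/r$ fraction of the weight. Here $C$ is a constant.

**(T2) Approximations [6, 12].** For constant $\eta>0$ and finite $Q\subset\mathbb R^d$, one can compute deterministically in $O(|Q|)$ time a nonempty $A\subseteq Q$ of size $O_d(\eta^{-3})$ such that every simplex $\sigma$ satisfies
$$\left|\frac{|A\cap\sigma|}{|A|}-\frac{|Q\cap\sigma|}{|Q|}\right|\le\eta .$$

**(T3) Cell complexities [1].** In an arrangement of $r\ge2$ hyperplanes in $\mathbb R^d$, the sum over all cells of the squared number of faces is $O(r^d\log^{\lfloor d/2\rfloor-1}r)$.

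**(T4) Dual arrangements and point location [5, 8].** A set of $k$ points has $O(k^d)$ halfspace traces. In $O(k^d)$ time one can list a halfspace for each trace, and walk through all traces changing one point per step. In the same time one can build a structure that identifies the trace of a query halfspace in $O(\log 2k)$ time.

**(T5) Hierarchical cuttings [5].** There is a constant $\gamma>1$ with the following property. Given $k\ge\gamma^m$ hyperplanes, one can compute in polynomial time nested subdivisions $\Xi_0=\{\mathbb R^d\},\Xi_1,\dots,\Xi_m$ into convex cells of constant complexity. Each cell has $O(1)$ children. The subdivision $\Xi_i$ has $O(\gamma^{di})$ cells, each crossed by at most $k/\gamma^i$ hyperplanes.

**(T6) Sign patterns [14].** A family of $s^{O(1)}$ bounded-degree polynomials in $O(s)$ real variables has $s^{O(s)}$ sign patterns, zeros included.

**Lemma 4.** Let $R$ be a set of at most $r$ hyperplanes crossing a simplex $\sigma$, where $r\ge2$. Subdivide the closure $\bar\sigma$ by $R$, and take the barycentric subdivision. This partitions $\sigma$ into $O(r^{\dim\sigma})$ simplices, none crossed by a member of $R$. If $\dim\sigma=d$, then any $O(r^{d-1})$ closed $d$-cells of the subdivision by $R$ together contain $O(r^{d-1/3})$ of these simplices.

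*Proof.* The barycentric subdivision of a polytope has $O(1)$ simplices per complete flag of faces, so it suffices to count flags.

Within the affine hull of $\sigma$, translate the members of $R$ and the facet hyperplanes of $\sigma$ by small generic amounts. Each full-dimensional cell $F$ becomes a simple polytope $F'$, and distinct cells remain distinct. The constraints defining a vertex of $F'$ are all tight at a vertex of $F$. Hence the normal fan of $F'$ refines that of $F$, and $F$ has at most as many flags as $F'$. The number of flags of $F'$ is $(\dim\sigma)!$ times its number of vertices.

Summing over all cells gives $O(r^{\dim\sigma})$. For $O(r^{d-1})$ cells, (T3) and Cauchy–Schwarz give $O(r^{d-1/2}\log^{d/4}r)=O(r^{d-1/3})$. ∎

## 3. Splitting one cell

Call $d$ subsets of $A$ *independent* if all $2^d$ regions of their Venn diagram in $A$ are nonempty. Call a family of subsets *thin* if no $d$ of its members are independent. By Sauer–Shelah, any $r$ members of a thin family divide $A$ into $O(r^{d-1})$ classes.

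**Lemma 5.** There are constants $\beta\in(0,\alpha)$, $a$, $B$ and $n_0$, depending only on $d$, with the following property. Let $Q$ be a set of at least $n_0$ points in a simplex $\Delta$. In $O(|Q|)$ time one can compute a sample $A\subseteq Q$ with $|A|\le a$.

Given any thin family $\mathcal F$ on $A$, one can then partition $\Delta$ in $O(1)$ time into at most $B$ simplices $\sigma$, each containing at most $|Q|/2$ points of $Q$. Moreover, every halfspace $H$ with $H\cap A\in\mathcal F$ satisfies
$$\sum_{\sigma\text{ crossed by }\partial H}|Q\cap\sigma|^\beta\le\tfrac12|Q|^\beta. \tag{1}$$

*Proof.* Put $\rho=1/(d-1/4)$. Fix $\beta$ with $1-\rho<\beta<\alpha$, and note that $\beta>1/3$. Fix an integer $L$ with $L(\beta-1+\rho)\ge2$. Let $b$ be a sufficiently large integer. Implicit constants in the size and crossing bounds below do not depend on $b$.

Set $\eta=b^{-12L}$ and $n_0=1/\eta$, and obtain $A$ from (T2). Applying (T2) to a single point of $A$ gives $1/|A|\le2\eta$. Thus $b^L\le|A|\le b^{O(1)}$. Call a simplex *occupied* if it meets $A$.

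**Step 1: a test set.** We adapt the test-set argument of [3, 10]. For $T\in\mathcal F$, consider the cone of affine functions that are nonnegative on $T$ and nonpositive on $A\setminus T$. Intersect it with each coordinate orthant of the $(d+1)$-dimensional space of affine functions. This gives pointed cones.

Let $G$ contain one generator for each extreme ray of these cones, omitting constant functions. Each ray is determined up to sign by $d$ of $|A|+d+1$ linear equations, so $|G|\le b^{O(1)}$. For each $g\in G$, fix a set $T(g)\in\mathcal F$ whose cone contains $g$. We say that $g$ crosses a simplex if $\{g=0\}$ does.

Suppose $H=\{f\ge0\}$ has trace $T\in\mathcal F$. By Carathéodory's theorem, $f$ is a nonnegative combination of at most $d+1$ generators from the cone of $T$. Let $f$ cross a simplex $\sigma$ that contains a point $p\in A$.

If $p\in T$, choose $y\in\sigma$ with $f(y)<0$. One of the generators has $g(y)<0\le g(p)$, so it crosses $\sigma$. The case $p\notin T$ is symmetric. Therefore:

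> (∗) If each $g\in G$ crosses at most $\kappa$ occupied simplices of a partition, then $\partial H$ crosses at most $(d+1)\kappa$ of them.

**Step 2: one subdivision.** Give $G$ positive weights, and let $w(\sigma)$ be the weight crossing $\sigma$. Suppose $|A\cap\sigma|\le|A|/b^j$, where $j<L$. We claim that $\sigma$ can be partitioned into $O(b^2)$ simplices such that:

- at most $cb$ are occupied, for a constant $c$;
- each contains at most $|A|/b^{j+1}$ points of $A$;
- each is crossed by weight at most $b^{-\rho}w(\sigma)$.

Let $r=\lceil b^{1/(d-1/3)}\rceil$. Apply (T1) to the members of $G$ crossing $\sigma$, with one range for each simplex, consisting of the members that cross it. Apply Lemma 4 to the resulting net $R$. This gives $O(r^d)=O(b^2)$ simplices. Each is crossed by weight at most $C(\log r)\,w(\sigma)/r\le b^{-\rho}w(\sigma)$.

If $\dim\sigma<d$, there are only $O(r^{d-1})=O(b)$ simplices. Otherwise, use thinness: the sets $T(g)$, for $g\in R$, divide $A\cap\sigma$ into $O(r^{d-1})$ classes. Each class lies weakly on one side of every hyperplane of $R$. It therefore lies in one closed face of the subdivision by $R$, and hence in one closed $d$-cell. By Lemma 4, only $O(r^{d-1/3})=O(b)$ simplices are occupied.

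Finally, cut each overfull simplex by parallel hyperplanes in a generic direction into slabs containing $\lfloor|A|/b^{j+1}\rfloor\ge1$ points of $A$, with possibly fewer in the last slab. Partition each slab, and each slice between slabs, into $O(1)$ simplices. This adds $O(b)$ simplices in total and proves the claim.

**Step 3: reweighting.** Starting from $\Delta$, perform $L$ rounds. Each round applies Step 2 to every occupied simplex. We use Welzl's reweighting method [17], in the manner of [3, 16].

Let $\kappa_j$ be the largest number of occupied simplices crossed by a member of $G$ after $j$ rounds, so $\kappa_0\le1$. Begin the next round with unit weights, and let $W$ denote the current total weight. When $i$ simplices remain to be processed, choose the one with least $w(\sigma)$. Then $w(\sigma)\le\kappa_jW/i$.

Subdivide $\sigma$. If $g$ crosses $z$ of the new occupied simplices, multiply its weight by $1+z/(cb)$. This factor is at least $2^{z/(cb)}$, since $z\le cb$. The total weight increases by at most $b^{-\rho}w(\sigma)$, and hence by a factor of at most $1+b^{-\rho}\kappa_j/i$.

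The round processes at most $(cb)^L$ simplices. Comparing the largest final weight with the total gives
$$2^{\kappa_{j+1}/(cb)}\le(1+|G|)\exp\!\big(b^{-\rho}\kappa_j(1+L\ln(cb))\big).$$
Thus $\kappa_{j+1}=O\big((b+b^{1-\rho}\kappa_j)\log b\big)$, and
$$\kappa_L=O\big(b^{1+(1-\rho)L}\log^Lb\big).$$

**Step 4: the cost.** The final partition has $O(b^{L+1})$ simplices, which is at most $B:=b^{3L}$. By (T2), an occupied simplex contains at most $2b^{-L}|Q|$ points of $Q$, and an unoccupied one contains at most $\eta|Q|$. By (∗), the left side of (1) divided by $|Q|^\beta$ is at most
$$(d+1)\kappa_L(2b^{-L})^\beta+B\eta^\beta\le O(b^{-1}\log^Lb)+b^{-L}.$$
This is at most $1/2$ for large $b$.

Once $b$ is fixed, Steps 1–3 operate on inputs of constant size. Each net can be found by trying all subsets and checking the resulting subdivision. The time is therefore $O(1)$. ∎

## 4. Constructing the tree

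Start with any simplex containing $P$, and run stages $t=1,2,4,\dots$ while $t<n$. At the start of stage $t$, every leaf has at most $n/t$ points.

The stage splits every leaf with more than $\max(1,n/(2t))$ points. If such a leaf has fewer than $n_0$ points, its children are its individual points, which no hyperplane crosses. Call the other such leaves *active*. There are fewer than $2t$ active nodes, and their cells are disjoint.

For each active node $v$, compute the sample $A_v$ of Lemma 5. Choose a thin family $\mathcal F_v$ as described below, split $\Delta_v$ by Lemma 5, and discard the pieces that contain no point of $P$.

Call a halfspace $H$ *exceptional* for $v$ if $H\cap A_v\notin\mathcal F_v$. Put $J=2^a$.

**Lemma 6.** The thin families can be chosen so that every halfspace is exceptional for at most $(8J+3)t^\alpha$ active nodes.

*Proof.* Put $\lambda=\log_2(4t)$ and $E=t^\alpha/\lambda$. An *item* is a pair $(v,T)$, where $v$ is active and $\emptyset\ne T\subsetneq A_v$. For a set $X$ of items, write
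$$X(H)=\{(v,T)\in X: H\cap A_v=T\}.$$

We work in phases. Suppose $u$ active nodes still have no family, and let $X$ be the set of their items, so $|X|\le Ju$. All items start the phase unmarked. The phase uses two ingredients:

**(a)** a finite list $\mathcal H$ of halfspaces such that every halfspace $H$ has some $H'\in\mathcal H$ with $|X(H)\setminus X(H')|\le E$;

**(b)** an estimate, with additive error at most $E$, of the current number of unmarked items in $X(H')$.

For now, take one halfspace for each trace on $\bigcup_v A_v$ and use exact counts. Section 5 gives faster implementations.

Let $\theta=2Ju^\alpha$. Scan $\mathcal H$ once. Whenever the estimate for $H'$ exceeds $\theta+E$, *select* $H'$ and mark all of $X(H')$. Each selection marks more than $\theta$ new items. The number $k$ of selected halfspaces therefore satisfies
$$k\le Ju/\theta=u^{1/d}/2 .$$
After the scan, each $H'\in\mathcal H$ has at most $\theta+2E$ unmarked items in $X(H')$. By (a), every halfspace $H$ has at most $\theta+3E$ unmarked items in $X(H)$.

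For each of the $u$ nodes, form the family consisting of $\emptyset$, $A_v$, and the traces on $A_v$ of the selected halfspaces. If it is thin, make it $\mathcal F_v$. Otherwise, pass $v$ to the next phase.

If $H$ is exceptional for a node $v$ finished in this phase, then $(v,H\cap A_v)$ is unmarked. So $H$ is exceptional for at most $\theta+3E$ such nodes.

We now bound the number of nodes passed on. Translate each selected halfspace slightly outward, so that its defining function is nonzero on $P$. Suppose $d$ of them, with functions $f_1,\dots,f_d$, have independent traces on $A_v$. The image of $A_v$ under the affine map $F=(f_1,\dots,f_d)$ meets all $2^d$ open orthants. Hence $0$ is in the interior of $F(\operatorname{conv}A_v)$. It follows that $F$ is bijective and that $F^{-1}(0)\in\operatorname{conv}A_v\subseteq\Delta_v$.

Since the cells are disjoint, each set of $d$ selected halfspaces is responsible for at most one node. At most $k^d\le u/4$ nodes are passed on, so there are at most $\lambda$ phases. The total number of nodes for which $H$ is exceptional is at most
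$$\sum_{i\ge0}2J(2t/4^i)^\alpha+3E\lambda\le(8J+3)t^\alpha .\qquad∎$$

Properties 1 and 2 of Theorem 1 hold by construction. Nodes with $n/(2t)<n_v\le n/t$ cannot be ancestors of one another, so there are fewer than $2t$ of them. Summing over $t$ shows that $O(r)$ nodes have more than $n/r$ points.

**Lemma 7.** There is a constant $K=K(d)$ such that, for every $r\ge1$, each hyperplane crosses at most $Kr^\alpha$ cells with more than $n/r$ points. This uses the bound of Lemma 6 only for stages $t<r$.

*Proof.* Fix the hyperplane and a halfspace $H$ that it bounds. Let $N$ be the set of crossed nodes with $n_v>n/r$, and put $S=\sum_{v\in N}n_v^\beta$. The set $N$ is closed under taking parents, and its internal nodes were split in stages $t<r$.

Consider a node $v\in N$ that was active in stage $t$. If $H$ is not exceptional for $v$, its children contribute at most $n_v^\beta/2$ to $S$, by (1). Otherwise they contribute at most $B(n/t)^\beta$. Nodes that were never active have no crossed children. Hence
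$$S\le n^\beta+\frac S2+\sum_{t=2^i<r}(8J+3)t^\alpha\cdot B(n/t)^\beta .$$
Since $\beta<\alpha$, the sum is geometric, and $S=O(n^\beta r^{\alpha-\beta})$. Every term of $S$ exceeds $(n/r)^\beta$, so $|N|=O(r^\alpha)$. ∎

## 5. Construction in $O(n\log n)$ time

Fix a stage $t$, and keep the notation of Lemma 6. By Lemma 7, the partitions $\Pi(r)$ with $r\le t$, which are already built, have crossing number $O(r^\alpha)$. Active nodes belong to $\Pi(t)$, so $|X(H)|=O(t^\alpha)$ for every item set $X$.

Constants in this section may depend on $K$. This is not circular, because the bound in Lemma 6 holds for every implementation of (a) and (b).

Write $X(H,H')=X(H)\cap X(H')$. The *points of $X$* are the points of the samples $A_v$ occurring in $X$. Each point affects at most $J$ items. A walk from (T4) through the traces on the points of $X$ can therefore maintain $X(H)$ in constant time per step.

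We use repeated halving, as in deterministic constructions of approximations [6, 12]. Grouping the items by the existing tree makes the halving fast enough.

**Lemma 8.** Given a set $Z$ of $k$ items, one can compute in $k^d\lambda^{O(1)}$ time a subset $Z'$ of size at most $k/2$ such that all halfspaces $H,H'$ satisfy
$$\big|\,|Z(H,H')|-2|Z'(H,H')|\,\big|=O\big(\lambda^{-4}|Z(H)|+\lambda^5\big).$$

*Proof.* Build any balanced binary tree on $Z$, and identify each of its nodes with the corresponding subset $D\subseteq Z$. Its height is $O(\lambda)$. Call $D$ *light for $H$* if $|D(H)|\le\lambda^{10}$.

We form a list $\mathcal S$ of all sets $D(H,H')$ for which $D$ is light for $H$. For each $D$, walk through the traces on its points. Whenever $|D(H)|\le\lambda^{10}$, apply (T4) to the points of $D(H)$ to list the possible sets $D(H,H')$. Since $\sum_D|D|^d=O(k^d)$, the time and the total size of $\mathcal S$ are $k^d\lambda^{O(1)}$. In particular, $\log|\mathcal S|=O(\lambda)$.

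Put $\varepsilon=\lambda^{-4}$. For $\chi:Z\to[-1,1]$, define
$$\Phi(\chi)=\sum_{S\in\mathcal S}\Big(\prod_{z\in S}(1+\varepsilon\chi(z))+\prod_{z\in S}(1-\varepsilon\chi(z))\Big).$$
This function is affine in each coordinate, and $\Phi(0)=2|\mathcal S|$. Set the coordinates to $\pm1$ one at a time without increasing $\Phi$. By maintaining the products, this takes time linear in the total size of $\mathcal S$.

Write $\chi(S)=\sum_{z\in S}\chi(z)$. Using $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, we obtain
$$|\chi(S)|\le\varepsilon|S|+\varepsilon^{-1}\ln(2|\mathcal S|)=\lambda^{-4}|S|+O(\lambda^5)\qquad(S\in\mathcal S).$$

The maximal nodes that are light for $H$ partition $Z$. Each is the root or a child of a non-light node, and each level has at most $|Z(H)|/\lambda^{10}$ non-light nodes. So there are $O(1+|Z(H)|/\lambda^9)$ maximal light nodes. Summing over them gives
$$|\chi(Z(H,H'))|=O(\lambda^{-4}|Z(H)|+\lambda^5).$$
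Take $Z'$ to be the smaller colour class. ∎

**Lemma 9.** Given a nonempty item set $X$, one can compute in $|X|\lambda^{O(1)}$ time a set $Y\subseteq X$ and a number $w$ such that $|Y|^d\le|X|\lambda^{O(1)}$ and, for all $H,H'$,
$$\big|\,|X(H,H')|-w|Y(H,H')|\,\big|=O(t^\alpha/\lambda^3). \tag{2}$$

*Proof.* Let $X_0=X$. For $j=0,1,\dots$, as long as $2^j\lambda^9\le t^\alpha$, put
$$g_j=(2^j\lambda^9)^{1/\alpha}.$$
Group the items of $X_j$ by the ancestor of their node in $\Pi(t/g_j)$. Apply Lemma 8 to every nonempty group, and let $X_{j+1}$ be the union of the results. When the process stops, return $Y=X_j$ and $w=2^j$. There are $O(\lambda)$ rounds, and $w>t^\alpha/\lambda^9$.

*Time.* A cell of $\Pi(t/g_j)$ contains fewer than $2g_j$ active nodes. The earlier groupings refine the current one, and each round keeps at most half of every group. A current group thus has at most $2Jg_j/2^j$ items, and $|X_j|\le|X|/2^j$. Since $g_j^{d-1}=(2^j\lambda^9)^d$,
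$$\sum_{\text{groups }Z}|Z|^d\le\Big(\frac{2Jg_j}{2^j}\Big)^{d-1}\frac{|X|}{2^j}=O(\lambda^{9d}|X|).$$
Forming the groups takes $O(\lambda)$ time per item, because active nodes have depth $O(\lambda)$.

*Size.* Since $|X|\le2Jt$,
$$|Y|^d\le\frac{|X|^d}{w^d}\le|X|\,\frac{(2Jt)^{d-1}\lambda^{9d}}{t^{d-1}}=O(\lambda^{9d}|X|).$$

*Error.* Put $m_j(H,H')=2^j|X_j(H,H')|$. A group with $Z(H)=\emptyset$ causes no error. The cell of any other group contains points both inside and outside $H$. The number of such groups is therefore
$$O\big((t/g_j)^\alpha\big)=O\big(t^\alpha/(2^j\lambda^9)\big).$$
Lemma 8 now gives
$$|m_{j+1}(H,H')-m_j(H,H')|=O\big(\lambda^{-4}(m_j(H,H)+t^\alpha)\big).$$
Take $H'=H$ first. The quantity $m_j(H,H)+t^\alpha$ grows by a factor of $1+O(\lambda^{-4})$ per round, so it remains $O(t^\alpha)$. Summing the errors over $O(\lambda)$ rounds then gives (2) for every $H'$. ∎

**Lemma 10.** Stage $t$ can be implemented in $O(n+t\lambda^{c_1})$ time, for a constant $c_1$.

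*Proof.* Computing the samples, splitting the cells and distributing the points take $O(n)$ time. If $t$ is below a sufficiently large constant, use the exact implementations of (a) and (b). Otherwise, implement each phase as follows.

For (a), apply Lemma 9 to $X$. Let $\mathcal H$ contain one halfspace for each trace on the points of $Y$, so $|\mathcal H|\le t\lambda^{O(1)}$. If $H$ and $H'$ have the same trace on these points, then $Y(H,H')=Y(H,H)$. By (2),
$$|X(H)\setminus X(H')|=|X(H,H)|-|X(H,H')|=O(t^\alpha/\lambda^3)\le E .$$

For (b), first consider a fixed item set $X'$. Apply Lemma 9 to it, build (T4) on the points of the resulting set $Y$, and store $w|Y(H)|$ with each trace. This takes $|X'|\lambda^{O(1)}$ time. We can then estimate $|X'(H)|$ in $O(\lambda)$ time, with error $O(t^\alpha/\lambda^3)$.

Keep one such structure for $X$. Keep the marked items in $O(\lambda)$ further structures by the logarithmic method [2]: their sizes are distinct powers of two, and sets of equal size are merged and rebuilt. Each item takes part in $O(\lambda)$ rebuilds. Subtraction estimates the number of unmarked items with error $O(t^\alpha/\lambda^2)\le E$.

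To list $X(H')$ for a selected halfspace, traverse the current tree, descending from cells that have vertices both inside and outside $H'$. A slight translate of $\partial H'$ crosses all these cells, so this takes $O(t^\alpha)$ time. There are $O(t^{1/d})$ selections in a phase.

Each of the at most $\lambda$ phases thus takes $t\lambda^{O(1)}$ time. ∎

**Proof of Theorem 1.** By Lemma 10, the construction of Section 4 takes $m\log^{O(1)}m$ time on $m$ points. We apply it at two levels.

Let $t_0$ be the largest power of two not exceeding $\max(1,n/\log^{c_1}n)$. Run only the stages $t<t_0$, in $O(n\log n)$ time. The resulting leaves form $\Pi(t_0)$, and each has $O(\log^{c_1}n)$ points. Run the full construction separately in each leaf, using its cell as the root cell. This takes $n(\log\log n)^{O(1)}$ time in total.

Only the crossing bound needs to be checked again. For $r\le t_0$ it is Lemma 7. Let $r>t_0$. A hyperplane crosses $O(t_0^\alpha)$ cells of the top tree, including its leaves. Below a leaf $v$, a node with more than $n/r$ points has more than $n_v/(r/t_0)$ points. By Lemma 7, the hyperplane crosses $O((r/t_0)^\alpha)$ such nodes below each crossed leaf. The total is $O(r^\alpha)$. ∎

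## 6. Faster range counting

We use shared lookup tables, as in [4, 16]. A set of $s\approx\log n/\log\log n$ points will be represented by one pointer. This helps twice. A query on such a set is fast, and the saved space lets us store many overlapping sets in a cutting structure.

Let queries be intersections of $q$ halfspaces, where $q\in\{1,d+1\}$. Let $s$ be an integer between a large constant and $c_0\log n/\log\log n$, where $c_0>0$ is a small constant. Let $x=\gamma^\ell$ be the largest power of $\gamma$ with
$$x^{d-1}\le s/\log^{q-1}s,$$
and put $M=sx\le s^2$.

Build the tree of Theorem 1 and truncate it at $\Pi(n/M)$. Call the point sets of its $O(n/M)$ leaves *blocks*. Each has at most $M$ points. Store $P$ in leaf order, so that every node corresponds to a subarray.

For a query halfspace $\{f\ge0\}$, replace $f(y)$ symbolically by
$$f(y)+\varepsilon+\varepsilon^2y_1+\dots+\varepsilon^{d+1}y_d,$$
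where $\varepsilon>0$ is infinitesimal. This preserves the trace on $P$, and no nonzero linear form vanishes on the perturbed function. All our tests are signs of linear forms in $f$, so each still takes constant time. We may therefore assume that $f$ is generic.

### Packets

A *packet* is a list of at most $s$ positions in a block's array. On the space of affine functions, consider the following linear forms: evaluation at each point of the packet, and the $d+1$ coordinate forms. The packet's *signature* consists of its list of positions and the signs of all $(d+1)\times(d+1)$ determinants of these forms.

By (T6), the number of signatures is at most $(M+1)^ss^{O(s)}=s^{O(s)}$. This is at most $\sqrt n$ when $c_0$ is small.

**Lemma 11.** From a signature one can compute a table in $s^{O(1)}$ time and space with the following property. For every packet with that signature, the table and the block's array suffice to count the packet's points in an intersection of at most $d+1$ halfspaces in $O(\log s)$ time. Reporting takes constant additional time per point.

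*Proof.* We use Clarkson–Meiser point location [7, 13], arranged so that the search tree depends only on the signature.

An ordered $d$-tuple of forms $\varphi_1,\dots,\varphi_d$ defines an affine function $g$ by the identity $\varphi(g)=\det(\varphi,\varphi_1,\dots,\varphi_d)$ for all forms $\varphi$. Swapping two entries gives $-g$. A *frame* consists of $d+1$ such tuples, and so defines functions $g_0,\dots,g_d$.

A frame *decides* a packet point $p$ unless the values $g_i(p)$ include both a positive and a negative number. The signs of these values are part of the signature. A frame *captures* $f$ if the $g_i$ are linearly independent and $f$ is a combination of them with positive coefficients. In that case, for each decided point $p$, the sign of $f(p)$ is the common sign of the nonzero values $g_i(p)$. Capture can be tested in constant time from the actual coordinates.

Each node of the search tree has a set $U$ of undecided points, initially the whole packet. If $U\ne\emptyset$, choose a constant-size set $R\subseteq U$ with this property: every frame that is formed from $R$ and the coordinate forms, and decides all of $R$, decides at least half of $U$. Such a set exists by (T1), because the undecided points of a frame are described by $O(1)$ halfspaces. It can be found from the signature by exhaustive search.

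Create a child for each of these $O(1)$ frames, holding the points of $U$ that the frame leaves undecided. The tree has depth $O(\log s)$ and size $s^{O(1)}$.

A generic $f$ lies in an open cone of the arrangement given by the forms of $R$ and the coordinate forms. The closure of this cone is pointed, and its extreme rays are defined by $d$-tuples of these forms. By Carathéodory's theorem and genericity, $d+1$ of these rays give a frame that captures $f$. This frame decides all of $R$. The search can therefore always move, in constant time, to a child whose frame captures $f$. The leaf it reaches determines the trace of the halfspace.

For each tuple of at most $d+1$ leaves, store the size and the list of positions of the intersection of their traces. ∎

We keep one table for each signature that occurs, using $O(n)$ space in total. Each packet is then stored as a single pointer to its table.

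### The structure for a block

We use multilevel hierarchical cuttings, following [11], with packets at the bottom. For a subset $U$ of a block with $|U|\le s\gamma^m$ and $m\le\ell$, we define a structure $D_j(U,m)$ for intersections of $j$ halfspaces.

The structure $D_0(U,m)$ stores $|U|$ and a division of $U$ into $O(\gamma^m)$ packets. For $j\ge1$, store $U$ as one packet if $|U|\le s$. Otherwise, build the cuttings $\Xi_0,\dots,\Xi_m$ of (T5) for the hyperplanes dual to $U$, and store the following.

- For each $\tau\in\Xi_i$ with $i\ge1$, take the hyperplanes that cross the parent of $\tau$ but not $\tau$. Build $D_{j-1}(\cdot,m-i+1)$ for those above $\tau$, and another for those below $\tau$.
- For each $\tau\in\Xi_m$, store the at most $s$ points whose dual hyperplanes cross $\tau$ as one packet.

No other lists of points are retained. The space satisfies $S_0(m)=O(\gamma^m)$ and
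$$S_j(m)=O\Big(\gamma^{dm}+\sum_{i=1}^m\gamma^{di}S_{j-1}(m-i+1)\Big).$$
Since $d\ge2$, induction gives $S_j(m)=O(\gamma^{dm}(m+1)^{j-1})$ for $j\ge1$. We build $D_q(\cdot,\ell)$ for each block. It occupies $O(x^d\log^{q-1}s)=O(M)$ words, so the total space is $O(n)$.

To query $D_j$, follow the point dual to the first halfspace through the cuttings. At each level, one of the two stored sets lies inside that halfspace and the other lies outside. Query the former with the remaining $j-1$ halfspaces. At the bottom, query the packet with all $j$ halfspaces. The queried sets are disjoint and include every point of $U$ in the first halfspace, so the answer is correct.

Since $\ell=O(\log s)$, the counting time satisfies $Q_0=O(1)$ and $Q_j=O(\log s)(1+Q_{j-1})$. Hence $Q_q=O(\log^qs)$.

**Proof of Theorem 3.** A query visits $O((n/M)^\alpha)$ nodes of the truncated partition tree. Our choice of $x$ gives $M^\alpha=\Theta(s/\log^{(q-1)/d}s)$. The total counting time is therefore
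$$O\!\left(\frac{n^\alpha}{s}\,\log^{\,q+(q-1)/d}s\right).$$
Reporting reads subarrays and stored lists of positions, and adds $O(k)$ time.

Each block structure is built in $s^{O(1)}$ time. There are $O(n)$ packets, and the signature of each is computed and looked up in a trie in $s^{O(1)}$ time. Preprocessing thus takes $O(n\log n)+ns^{O(1)}$ time.

Taking $s=\lfloor c_0\log n/\log\log n\rfloor$, with $q=d+1$ or $q=1$, gives the first two query bounds. Taking $s=\lceil\log^\delta n\rceil$ for a sufficiently small constant $\delta>0$ gives $O(n\log n)$ preprocessing time and $O(n^\alpha/\log^{\Omega(1)}n)$ query time. ∎
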